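# An elementary proof that the free boundary in the quasilinear continuous casting problem is continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karakhanyan's main theorem on the one-phase problem $\Delta_pu=\partial_z\beta(u)$, $p>2$, states that in two dimensions the free boundary of a monotone solution is a continuous graph. We prove it using one energy inequality and explicit plane waves, with no regularity theory. The same inequality gives a short proof of monotonicity. We also show that the Hopf lemma used in the original argument fails, and that no purely local argument can prove the theorem.

## 1. Results and background

Fix $p>2$ and $a,\ell>0$. Let $I$ be a bounded open interval and $Q=I\times(0,L)$, with points $X=(x,z)$. The enthalpy is the graph
$$\beta(s)=as\ \ (s<0),\qquad \beta(0)=[0,\ell],\qquad \beta(s)=as+\ell\ \ (s>0).$$
As in [K, Definition 2], $u\in W^{1,p}(Q)$ is a *weak solution* of the continuous casting equation (velocity $e_2$, no source) if there is a measurable $\eta\in\beta(u)$ such that
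$$\int_Q|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int_Q\eta\,\varphi_z\qquad\text{for all }\varphi\in W^{1,p}_0(Q).\tag{1}$$
Since $p>2$, Morrey's embedding makes $u$ continuous on $\overline Q$.

**Theorem A.** *Let $u\ge0$ be a weak solution that is nondecreasing in $z$ and satisfies $u(\cdot,0)=0$. Then*
$$h(x)=\max\{z\in[0,L]:u(x,z)=0\}$$
*is continuous on $I$, and*
$$\partial\{u>0\}\cap Q=\{(x,h(x)):x\in I,\ 0<h(x)<L\}.$$

**Proposition B.** *Let $u\ge0$ be a weak solution with $u(\cdot,0)=0$ and $u(\cdot,L)=m^+$, a constant. If the lateral boundary values of $u$ are nondecreasing in $z$, then so is $u$.*

Theorem A contains the main result of Karakhanyan [K, Theorem 3], and Proposition B contains its companion [K, Proposition 4]. Both are stated there under the extra assumption that the lateral data lie in $W^{2,2+\eta_0}$. The interior estimates of [K, Theorems 1 and 2] are separate results, which we neither use nor reprove.

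### Previous proofs

In [K], monotonicity is obtained from a regularized equation, a reflection, $W^{2,2+\eta}$ estimates via Gehring's lemma, Sard's theorem for Sobolev functions, and a uniqueness theorem. Continuity is then deduced by applying the classical Stefan condition and a Hopf lemma on a vertical segment of the free boundary. That last step is brief, but Section 5 gives a counterexample to it. I know of no other proof of Theorem A.

For dam-type problems, which lack the term $au$ in the enthalpy, continuity is known by work of Chipot [C] and, for operators including the $p$-Laplacian, of Challal and Lyaghfouri [CL, L]. The proof in [CL] uses Lipschitz estimates, boundary $C^{1,\alpha}$ regularity, Hopf's lemma, linearization and the strong maximum principle. It does not carry over, because Hopf's lemma and the strong maximum principle both fail when $a>0$ and $p>2$.

### What is new

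The proofs below need none of these tools and no smoothness of the data. Besides Morrey's embedding, they use only basic Sobolev calculus: truncation, the vanishing of the gradient a.e. on a level set, and the fact that a $W^{1,p}$ function vanishing on the boundary of a rectangle lies in $W_0^{1,p}$.

The idea is that at a jump of $h$ the solution must be $O(|x|^{p/(p-2)})$. A solution this small lies below a steep plane wave, and this is incompatible with the jump.

Some ingredients are classical. Comparison between two vertical segments of zeros (Step 1) and the test function $\min(u/\varepsilon,1)$ in Section 4 come from the dam problem; see [C, CL]. Steps 2 and 3 are inspired by the fact that a porous medium interface never stops once it has started to move [Kn]. The exponent $p/(p-2)$ is the known waiting-time threshold for the parabolic $p$-Laplacian; see [A].

## 2. Two tools

Let $u\ge 0$ be a weak solution. Put
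$$F(f)=|\nabla f|^{p-2}\nabla f-af\,e_2,\qquad \lambda=au+\ell-\eta .$$
Then $0\le\lambda\le\ell$, $\lambda=0$ a.e. on $\{u>0\}$, and (1) becomes
$$\int_QF(u)\cdot\nabla\varphi=-\int_Q\lambda\,\varphi_z\qquad\text{for all }\varphi\in W_0^{1,p}(Q).\tag{2}$$
The right side is zero whenever $\varphi$ vanishes on $\{u=0\}$, because then $\varphi_z=0$ a.e. on that set.

**Lemma 1.** *Let $R$ be a rectangle, let $f,g\in W^{1,p}(R)$ satisfy $f\le g$ on $\partial R$, and put $v=(f-g)_+$. Then*
$$2^{1-p}\int_R|\nabla v|^p\le\int_R\big(F(f)-F(g)\big)\cdot\nabla v.\tag{3}$$
*In particular, if $R\subset Q$ and $w\in W^{1,p}(R)$ satisfies $w\ge0$, $\operatorname{div}F(w)=0$ and $u\le w$ on $\partial R$, then $u\le w$ in $R$.*

*Proof.* We have $v\in W_0^{1,p}(R)$, so the drift contributes $-a\int_R vv_z=0$ to the right side of (3). For the remaining term, use
$$\begin{aligned}
2\big(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta\big)\cdot(\xi-\zeta)
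&=\big(|\xi|^{p-2}+|\zeta|^{p-2}\big)|\xi-\zeta|^2\\
&\quad+\big(|\xi|^{p-2}-|\zeta|^{p-2}\big)\big(|\xi|^2-|\zeta|^2\big)\ \ge\ 2^{2-p}|\xi-\zeta|^p .
\end{aligned}$$
For the last assertion, $v=(u-w)_+$ vanishes on $\{u=0\}$. By (2), the right side of (3) is zero, so $v=0$. ∎

**Plane waves.** Let $\gamma=\frac{p-1}{p-2}$ and define $c>0$ by $c^{p-2}\gamma^{p-1}=a$. For a unit vector $\nu=(\sigma,s)$ with $s>0$, and for $k\in\mathbb R$, set
$$w(X)=c\,s^{1/(p-2)}\,(\nu\cdot X-k)_+^{\gamma}.\tag{4}$$
This function is $C^1$. Since $(\gamma-1)(p-1)=\gamma$, we have $|\nabla w|^{p-2}\nabla w=asw\,\nu$, and so $F(w)=aw\,(s\nu-e_2)$. The constant vector $s\nu-e_2$ is orthogonal to $\nu$, hence to $\nabla w$. Therefore $\operatorname{div}F(w)=0$.

## 3. Proof of Theorem A

By monotonicity and the bottom condition, $u(x,z)=0$ exactly when $0\le z\le h(x)$. Since $\{u=0\}$ is closed, $h$ is upper semicontinuous. Fix a point of $I$ and translate it to $0$. We show that $h$ is continuous there. The hypotheses are invariant under $x\mapsto-x$.

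### Step 1. The one-sided limits $h(0\pm)$ exist.

If $\limsup_{x\downarrow0}h(x)=0$, then $h(0+)=0$. Otherwise take any $z_1,z_2$ with
$$0<z_1<z_2<\limsup_{x\downarrow0}h(x)\le h(0).$$
Since $u(0,z_2)=0$ and $u$ is continuous, there is a small $\rho>0$ such that
$$h(\rho)>z_2\qquad\text{and}\qquad u(x,z_2)\le c(z_2-z_1)^\gamma\quad\text{for }0\le x\le\rho.$$
Consider the rectangle $(0,\rho)\times(0,z_2)$. The function $u$ vanishes on its bottom and on both vertical sides. On the top, $u$ lies below the plane wave $c(z-z_1)_+^\gamma$. By Lemma 1, $u$ lies below this wave throughout the rectangle, so $h\ge z_1$ on $(0,\rho)$.

Letting $z_1$ increase to the limsup shows that $h(0+)$ exists. By symmetry, so does $h(0-)$.

Suppose now that $h$ is discontinuous at $0$. By upper semicontinuity and symmetry, we may assume
$$t:=h(0+)<h(0).$$
Choose $b,b'$ with $t<b<b'<h(0)$ and $h(0-)\notin[b,b']$.

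### Step 2. There is $K$ such that $u(x,b)\le Kx^{p/(p-2)}$ for all small $x>0$.

Let $S=(-r,r)\times(b,b')$, with $r\in(0,1)$ small. On each of the halves $S\cap\{x>0\}$ and $S\cap\{x<0\}$, either $u>0$ throughout or $u\equiv0$. In the first case $\lambda=0$ on that half. In the second case (2) gives $\lambda_z=0$ on that half. Thus $\lambda$ depends only on $x$ in $S$, and (2) yields
$$\operatorname{div}F(u)=0\quad\text{in }S.\tag{5}$$

Fix $\theta\in C_c^\infty(b,b')$ with $0\le\theta\le1$ and $\theta\not\equiv0$. For $0<\rho<r$ put
$$R=(-\rho,\rho)\times(b,b'),\qquad m=\frac{u(\rho,b)}{2\rho}>0,\qquad\psi=m\,(x+\rho)\,\theta(z).$$
On the right side of $R$, monotonicity gives $\psi\le u(\rho,b)\le u$. On the other three sides $\psi=0$. With $v=(\psi-u)_+$, (3) and (5) give
$$2^{1-p}\int_R|\nabla v|^p\le-\int_Rv\,\operatorname{div}F(\psi).\tag{6}$$
We estimate both sides, writing $C$ for constants independent of $\rho$ and $m$.

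For $b<z<b'$ we have $v(-\rho,z)=0$. We also have $v(0,z)=m\rho\,\theta(z)$, because $u(0,z)=0$. Jensen's inequality on each horizontal segment gives
$$\int_R|\nabla v|^p\ge m^p\rho\int_b^{b'}\theta^p\,dz .$$

The first and second derivatives of $\psi$ are bounded by $Cm$, and $|\psi_z|\le Cm\rho$. Hence
$$|\operatorname{div}F(\psi)|=|\Delta_p\psi-a\psi_z|\le C(m^{p-1}+m\rho).$$
Moreover $0\le v\le2m\rho$ and $|R|\le C\rho$. So (6) implies $m^p\rho\le Cm\rho^2(m^{p-1}+m\rho)$, that is,
$$m^{p-2}\le C\rho\,m^{p-2}+C\rho^2 .$$
For small $\rho$ this gives $m\le C\rho^{2/(p-2)}$. Therefore $u(\rho,b)=2m\rho\le K\rho^{p/(p-2)}$.

### Step 3. A steep plane wave gives a contradiction.

Fix $\tau>0$ so small that
$$t+\tau\le b\qquad\text{and}\qquad c\,2^{-\gamma}(8\tau)^{-1/(p-2)}\ge K.$$
Put $t_1=\max(t-\tau,0)$ and $t_2=t+\tau$. Next fix $\rho\in(0,\tau)$ so small that, on $(0,\rho]$, we have $h\ge t_1$ and the bound of Step 2 holds.

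Let $s=\rho/(8\tau)$ and $\sigma=\sqrt{1-s^2}\ge\frac34$. On the rectangle $(0,\rho)\times(t_1,t_2)$ we compare $u$ with the plane wave
$$w=c\,s^{1/(p-2)}\big(\sigma x-s(t_2-z)\big)_+^\gamma .$$

On the left side and on the bottom, $u=0$. On the top and on the right side we have $\sigma x-s(t_2-z)\ge x/2$, since $s(t_2-t_1)\le\rho/4$. On these two sides, therefore,
$$w\ge c\Big(\frac{\rho}{8\tau}\Big)^{1/(p-2)}\Big(\frac x2\Big)^\gamma\ge K\rho^{1/(p-2)}x^\gamma\ge Kx^{p/(p-2)}\ge u(x,b)\ge u(x,z).$$

By Lemma 1, $u\le w$ in the rectangle, so $u$ vanishes wherever $w$ does. Hence $h(x)\ge t_2-\sigma x/s$ for all small $x>0$. Letting $x\downarrow0$ gives $t\ge t+\tau$, a contradiction.

Thus $h$ is continuous. Since $\{u>0\}\cap Q=\{z>h(x)\}\cap Q$, the description of the free boundary follows. ∎

## 4. Proof of Proposition B

We first show that $\lambda$ is nonincreasing in $z$. Let $0\le\varphi\in C_c^\infty(Q)$ and $H_\varepsilon=\min(u/\varepsilon,1)$. The function $\varphi H_\varepsilon$ vanishes on $\{u=0\}$. Using it in (2) and integrating the drift term by parts, we get
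$$\int_QH_\varepsilon\big(|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi+au_z\varphi\big)=-\frac1\varepsilon\int_{\{0<u<\varepsilon\}}|\nabla u|^p\varphi\le0 .$$
Let $\varepsilon\to0$. Since $\nabla u=0$ a.e. on $\{u=0\}$, we obtain $\int_Q F(u)\cdot\nabla\varphi\le0$. By (2), this says that $\lambda_z\le0$ in the sense of distributions.

Next, Lemma 1 with $w\equiv m^+$ gives $u\le m^+$. For $0<\tau<L$, define on $R=I\times(0,L-\tau)$
$$u^\tau(x,z)=u(x,z+\tau),\qquad\lambda^\tau(x,z)=\lambda(x,z+\tau).$$
The boundary conditions and $0\le u\le m^+$ give $u\le u^\tau$ on $\partial R$.

Let $v=(u-u^\tau)_+$. On $\{v>0\}$ we have $u>0$, so $0\le\lambda^\tau\le\lambda=0$ a.e. on that set. By (2) and its translate,
$$\int_R\big(F(u)-F(u^\tau)\big)\cdot\nabla v=-\int_R(\lambda-\lambda^\tau)\,v_z=0 .$$
Now (3) gives $v=0$, that is, $u\le u^\tau$. ∎

## 5. The bottom condition cannot be dropped

This section is not needed for the proofs above. It explains why Steps 2 and 3 cannot be replaced by an appeal to Hopf's lemma. The example is modelled on the parabolic waiting-time solution $C(T-t)^{-1/(p-2)}x_+^{p/(p-2)}$; see [A].

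**Proposition C.** *Let $\kappa=p/(p-2)$. There are $M,\delta>0$ and a weak solution $u$ on $R=(-\delta,\delta)\times(0,\delta)$, nondecreasing in $z$, such that $\Delta_pu=au_z$ and*
$$x_+^\kappa\le u\le(1+Mz)\,x_+^\kappa .$$

The free boundary of this solution is the vertical segment $\{x=0\}$. Each of its points is touched by a disc in $\{u>0\}$, yet $\nabla u=0$ there, because $\kappa>1$. So the Hopf lemma in [K, Appendix] fails in exactly the configuration where it is applied.

*Proof.* Put $f=1+Mz$ and $W_M=f\,x_+^\kappa$. Since $(\kappa-1)(p-1)=\kappa+1$,
$$|\nabla W_M|^{p-2}\nabla W_M=x_+^{\kappa+1}\,(\kappa^2f^2+M^2x^2)^{(p-2)/2}\,(\kappa f,\ Mx).$$
Hence $\operatorname{div}F(W_M)=x_+^\kappa\,(G_M-aM)$, where $G_M$ is continuous for $z\ge0$ and $G_M(0,0)=(\kappa+1)\kappa^{p-1}$. When $M=0$, $G_M$ equals this constant everywhere. Fix $M>(\kappa+1)\kappa^{p-1}/a$. For small $\delta$,
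$$\operatorname{div}F(W_M)\le0\le\operatorname{div}F(W_0)\quad\text{in }R.$$

The Minty–Browder theorem states that a continuous, strictly monotone, coercive map from a reflexive Banach space to its dual is onto [B, Theorem 5.16]. By the computation in Lemma 1, it applies to $v\mapsto-\operatorname{div}F(W_M+v)$ on $W_0^{1,p}(R)$. So there is $u$ with $\operatorname{div}F(u)=0$ in $R$ and $u=W_M$ on $\partial R$. By (3), $W_0\le u\le W_M$. In particular $u\ge0$, and (1) holds with $\eta=au+\ell\,\mathbf 1_{\{x>0\}}\in\beta(u)$.

Finally, let $0<\tau<\delta$. Then $u\le u^\tau$ on the boundary of $(-\delta,\delta)\times(0,\delta-\tau)$. Indeed, $u=W_0\le u^\tau$ on the bottom, and $u\le W_M\le W_M^\tau=u^\tau$ on the other three sides. By (3), $u\le u^\tau$ throughout. ∎
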